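\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lrar}{\longrightarrow}
\newcommand{\ovl}{\overline}
\newcommand{\what}{\widehat}
\newcommand{\wtl}{\widetilde}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fin}{fin}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Trace Argument for Graphs and Conical Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

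\begin{document}
\maketitle

\begin{abstract}
In this paper we give an elementary proof of Harpaz's theorem that finite descent accounts for every failure of the Hasse principle on a transverse conical curve. The proof uses a single torsor, and replaces the theory of pro-finite trees by a comparison of the traces of two representations of a finite group. The same method gives a direct proof of the section conjecture for finite graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

When all the components of a curve are geometrically rational, much of its arithmetic is governed by the action of the Galois group on a finite graph. A rational point gives a vertex fixed by the whole group, while an adelic point only gives a fixed vertex for each decomposition group. In this paper we will show that linear algebra suffices to pass from the second kind of information to the first, once the graph is replaced by a suitable finite covering.

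The curves in question are the following (see~\cite{h}):
\begin{define}
A reduced projective curve $C$ over a field $K$ is \textbf{conical} if all the irreducible components of $\ovl{C} = C \otimes_K \ovl{K}$ are rational curves. It is \textbf{transverse} if every singularity of $\ovl{C}$ is formally isomorphic to the union of the coordinate axes in some $\A^n$ at the origin.
\end{define}

Harpaz and Skorobogatov~\cite{sh} found, over every number field, conical curves whose failure of the Hasse principle is \textbf{not} explained by the Brauer-Manin obstruction. They also showed that the Hasse principle holds when the incidence graph of the curve is a tree. Harpaz then settled the general case. Write $C(\A_K)^{\fin}$ for the set of adelic points which survive all torsors under finite $K$-group schemes (the definition is recalled in \S\ref{s:curves}).

\begin{thm}[{\cite[Theorems 1.2 and 4.11]{h}}]\label{t:intro}
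Let $C$ be a transverse conical curve over a number field $K$. If $C(\A_K)^{\fin} \neq \emptyset$ then $C(K) \neq \emptyset$.
\end{thm}

The proof in~\cite{h} uses a theorem of Harari and Stix~\cite{hs} to produce a section of the Grothendieck exact sequence of $C$, transfers this section to the incidence graph along an equivalence of pro-finite groupoids, and concludes by a \textbf{section conjecture for graphs}. The latter is deduced from the theorem of Zalesskii and Mel'nikov~\cite{zm} that the fixed locus of a finite group in a pro-finite tree is non-empty and connected. Related fixed point results appear in work of Mochizuki~\cite{m} and of Hoshi and Mochizuki~\cite{hm}.

Our proof of Theorem~\ref{t:intro} uses none of these results, and involves no inverse limit of coverings. The idea is this. Suppose that a finite group $H$ acts on a finite graph without a fixed vertex, and let $W$ be the permutation representation on the vertices modulo its invariants. Then $W$ has no invariants, yet every vertex determines a non-zero vector of $W$. By matching these vectors along the edges we obtain a second representation, of the group of lifts of $H$ to a finite covering, which \textbf{does} have an invariant vector. The two representations have the same trace on each element which fixes a vertex of the covering. Since traces determine the dimension of the invariants, $H$ cannot lift to a group of such elements.

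The arithmetic inputs are Chebotarev's density theorem and the Hasse principle for conics. We keep from~\cite{sh} and~\cite{h} the incidence graph, the passage from coverings of the graph to coverings of the curve, and the plan of looking for a fixed vertex and then for local points on the corresponding conic. What we need of these is proved below.

\begin{rem}
We do not assume that $C$ is geometrically connected. We also obtain slightly more than Theorem~\ref{t:intro}: we construct one torsor, under a finite constant group, which already decides whether $C(K)$ is empty.
\end{rem}

The plan of the paper is the following. In \S\ref{s:coverings} we fix notation for coverings of a graph with a group action. In \S\ref{s:fixed} we carry out the \textbf{trace argument} described above, and in \S\ref{s:curves} we use it to prove Theorem~\ref{t:intro}. Appendix~\ref{s:sections}, which is not needed for that proof, recovers the section conjecture for graphs by the same method.

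\section{The exact sequence of a group acting on a graph}\label{s:coverings}

In this section we collect some standard facts from covering space theory. A \textbf{graph} $X$ consists of a set of vertices $X_0$, a set of edges $X_1$, and source and target maps $s,t: X_1 \lrar X_0$. Group actions commute with $s$ and $t$ and need not be faithful. Paths may traverse edges in either direction.

Let a finite group $G$ act on a finite connected graph $X$, and let the tree $T$ be the universal covering of $X$. Let $\Delta$ be the group of pairs consisting of an element $g \in G$ and an automorphism of $T$ which covers the action of $g$. Then $\Delta$ acts on $T$ and there is an exact sequence
\begin{equation}\label{e:ses}
1 \lrar F \lrar \Delta \lrar G \lrar 1 ,
\end{equation}
where $F \cong \pi_1(X)$ is the finitely generated group of deck transformations.

\begin{define}
A \textbf{level} is a normal subgroup $N \triangleleft \Delta$ of finite index which is contained in $F$. For a level $N$ the finite group $G_N = \Delta/N$ acts on the finite connected graph $X_N = T/N$. We will say that an element of $G_N$ is \textbf{elliptic} if it fixes a vertex of $X_N$.
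\end{define}

Every subgroup of finite index in $\Delta$ contains a level. The map $X_N \lrar X$ is a covering, and $F/N$ acts simply transitively on each of its fibers. We will use two observations:
\begin{enumerate}
\item[(a)] An elliptic element of $G_N$ lifts to an element of $\Delta$ which fixes a vertex of $T$. Indeed, if $\delta x = nx$ with $n \in N$ then $n^{-1}\delta$ fixes $x$.
\item[(b)] A subgroup of $G_N$ consisting of elliptic elements maps injectively to $G$, because $F/N$ acts freely.
\end{enumerate}

\section{Traces and fixed vertices}\label{s:fixed}

Our goal in this section is Proposition~\ref{p:fixed}. We begin with a version of the familiar way of assembling a homomorphism from its restrictions to vertex stabilizers (compare~\cite[II.2.6]{se}), in which we keep track of a marked point.

\begin{lem}\label{l:glue}
Let a group $\Delta'$ act on a tree $T$ and let a group $A$ act on a set $W$. Let $\alpha: \Delta' \lrar A$ be a homomorphism and $u: T_0 \lrar W$ a map such that $u(\delta x) = \alpha(\delta)u(x)$. Assume that for every edge $e$ there is an element $a_e \in A$ which commutes with $\alpha(\Stab(e))$ and sends $u(t(e))$ to $u(s(e))$.

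Then there exist a homomorphism $\beta: \Delta' \lrar A$, a point $w \in W$ fixed by $\beta(\Delta')$, and elements $f_x \in A$ such that
\begin{equation}\label{e:glue}
w = f_x u(x), \qquad \beta(\delta) = f_{\delta x}\,\alpha(\delta)\,f_x^{-1}
\end{equation}
for all $x \in T_0$ and $\delta \in \Delta'$. In particular, $\beta(\delta)$ is conjugate to $\alpha(\delta)$ whenever $\delta$ fixes a vertex.
\end{lem}
\begin{proof}
Keep $a_e$ for one edge in each orbit and redefine the others by the rule $a_{\delta e} = \alpha(\delta)a_e\alpha(\delta)^{-1}$. This is well defined by the commutation hypothesis, and each $a_e$ still sends $u(t(e))$ to $u(s(e))$. Since $T$ is a tree we can choose elements $f_x \in A$ with $f_{t(e)} = f_{s(e)}a_e$ for every edge $e$. If $e$ goes from $x$ to $y$ then
$$ f_y u(y) = f_x u(x), \qquad
f_{\delta y}\alpha(\delta)f_y^{-1} = f_{\delta x}a_{\delta e}\alpha(\delta)a_e^{-1}f_x^{-1} = f_{\delta x}\alpha(\delta)f_x^{-1} .$$
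Hence the right hand sides in~\eqref{e:glue} do not depend on $x$, and we use them to define $w$ and $\beta$. Computing $\beta(\delta')$ at $x$ and $\beta(\delta)$ at $\delta' x$ gives $\beta(\delta)\beta(\delta') = \beta(\delta\delta')$. Finally, $\beta(\delta)w = f_{\delta x}\alpha(\delta)u(x) = f_{\delta x}u(\delta x) = w$.
\end{proof}

We now return to the setting of \S\ref{s:coverings}.

\begin{prop}\label{p:fixed}
For every level $N$ there is a level $M \subseteq N$ such that every subgroup of $G_M$ consisting of elliptic elements fixes a vertex of $X_N$.
\end{prop}
\begin{proof}
Let $V$ be the vertex set of $X_N$ and fix a prime $\ell$ larger than $|G|$, $|G_N|$ and $|V|$. Let $H \subseteq G_N$ be a subgroup with \textbf{no} fixed point in $V$, and let $\Delta_H \subseteq \Delta$ be its preimage. Put
$$ W = \FF_\ell[V] \big/ \FF_\ell[V]^H $$
and let $\alpha: \Delta_H \lrar H \lrar \GL(W)$ be the natural representation. Note that $\sum_{h \in H} h$ acts on $W$ as zero. The equivariant map $u: T_0 \lrar V \lrar W$ vanishes nowhere, because no element of $V$ is fixed by $H$.

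For an edge $e$ of $T$, the non-zero vectors $u(t(e))$ and $u(s(e))$ lie in the subspace $U \subseteq W$ fixed by the stabilizer of $e$ in $\Delta_H$. By Maschke's theorem $U$ has a complement which is preserved by this stabilizer. Let $a_e$ act as the identity on the complement, and on $U$ by any automorphism sending $u(t(e))$ to $u(s(e))$. Lemma~\ref{l:glue} now gives a representation
$$ \beta_H: \Delta_H \lrar \GL(W) $$
with a non-zero invariant vector. As there are finitely many $H$, we can choose a level $M \subseteq N$ contained in the kernels of all the $\beta_H$.

Let $E \subseteq G_M$ be a subgroup consisting of elliptic elements, and suppose that its image $H \subseteq G_N$ has no fixed point in $V$. By (b) the map $E \lrar H$ is bijective. Both $\alpha$ and $\beta_H$ induce representations of $E \subseteq \Delta_H/M$, and by (a) and Lemma~\ref{l:glue} they have the same traces. Since averaging over $E$ is a projection onto the invariants, we get the following equality in $\FF_\ell$:
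$$ \dim W^{\beta_H(E)} = \frac{1}{|E|}\sum_{\gamma \in E}\tr \beta_H(\gamma) = \frac{1}{|H|}\sum_{h \in H}\tr\left(h|_W\right) = 0 .$$
This is impossible, since $0 < \dim W^{\beta_H(E)} \leq |V| < \ell$.
\end{proof}

\section{Torsors and rational points on conical curves}\label{s:curves}

In this section $C$ is a transverse conical curve over a number field $K$. We write $\Gamma_K$ for the absolute Galois group of $K$. For each place $v$ we fix an embedding $\ovl{K} \subseteq \ovl{K}_v$ and regard $\Gamma_v = \Gal(\ovl{K}_v/K_v)$ as a subgroup of $\Gamma_K$.

Let $Z \lrar C$ be a torsor under a finite $K$-group scheme $A$. An adelic point $(P_v)$ \textbf{survives} $Z$ if the classes $[Z_{P_v}] \in H^1(K_v,A)$ all come from one class in $H^1(K,A)$ (see~\cite[Definition 5.2]{st}). When $A$ is a constant group acting on the left, this means that there exist a continuous homomorphism $\varphi: \Gamma_K \lrar A$ and points $Q_v \in Z(\ovl{K}_v)$ above $P_v$ such that
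\begin{equation}\label{e:survive}
\sigma(Q_v) = \varphi(\sigma)^{-1}Q_v \qquad \text{for all } \sigma \in \Gamma_v .
\end{equation}

We will use a slight enlargement of the incidence graph of~\cite{sh}. Let $\nu: \wtl{C} \lrar C$ be the normalization. Choose a finite set of closed points of $C$ which contains the singular points and meets every irreducible component. Choose a finite Galois extension $L/K$, with group $G$, such that the preimages $\Pi \subseteq C_L$ and $\Psi \subseteq \wtl{C}_L$ of this set consist of $L$-points. Let $\Lambda$ be the set of components of $\wtl{C}_L$. Each of them has an $L$-point, and so is isomorphic to $\PP^1_L$.

\begin{define}
The graph $X$ has vertex set $\Lambda \sqcup \Pi$. Each $R \in \Psi$ is an \textbf{ordinary} edge, going from the component containing $R$ to $\nu(R)$. In addition there is one \textbf{auxiliary} edge for each ordered pair of distinct points of $\Pi$, going from the first to the second.
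\end{define}

The auxiliary edges serve only to make $X$ connected. We let $g \in G$ act on $C_L$ and $\wtl{C}_L$ through $\Spec(g^{-1})$. This induces an action on $X$, to which we apply the notation of \S\ref{s:coverings}. There is an equivariant map $r$ from the set of points of the scheme $C_L$ to $X_0$, which sends a point of $\Pi$ to itself and any other point to the unique component on which it lies. The next lemma is a version of the realization of graph coverings in~\cite[Proposition 4.5]{h}.

\begin{lem}\label{l:torsor}
For every level $M$ there exist a torsor $Z \lrar C$ under the constant group $G_M$, an equivariant $C$-morphism $Z \lrar C_L$, and an equivariant map $r_M$ from the set of points of $Z$ to the set of vertices of $X_M$ which lies over $r$.
\end{lem}
\begin{proof}
For each vertex $y$ of $X_M$ lying over some $\lambda \in \Lambda$ take a copy $\wtl{Z}_y$ of the curve $\lambda$, and let $\mu: \wtl{Z} = \coprod_y \wtl{Z}_y \lrar C_L$ be the natural finite map. An edge leaving $y$ lies over a point of $\Psi \cap \lambda$, and so marks an $L$-point of $\wtl{Z}_y$. For each vertex $z$ lying over some $P \in \Pi$, let $\Psi_z \subseteq \wtl{Z}$ be the set of points marked by the lifts of ordinary edges which end at $z$. As $X_M \lrar X$ is a covering, these sets partition $\mu^{-1}(P)$ and each maps bijectively onto $\nu^{-1}(P)$.

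We glue each $\Psi_z$ to a point: let $Z \lrar C_L$ be the relative spectrum of the subalgebra of $\mu_*\OO_{\wtl{Z}}$ consisting of the functions which are constant on every $\Psi_z$. Away from $\Pi$ this algebra is a product of copies of the structure sheaf. Its completion at $P \in \Pi$ is a product, indexed by the vertices $z$ over $P$, of copies of the ring
$$ \Big\{ (f_R) \in \prod_{\nu(R) = P} \what{\OO}_{\wtl{C}_L,R} \;\Big|\; f_R(R) \text{ is independent of } R \Big\} ,$$
and this ring is $\what{\OO}_{C_L,P}$ because $C$ is transverse. Hence $Z \lrar C_L$ is finite \'etale.

Let $r_M$ send the glued point $\Psi_z$ to $z$, and the unmarked points of $\wtl{Z}_y$ to $y$. This identifies each geometric fiber of $Z \lrar C_L$ with a fiber of $X_M \lrar X$. An element $\gamma \in G_M$ with image $g \in G$ maps $\wtl{Z}_y$ to $\wtl{Z}_{\gamma y}$ by a copy of $g: \lambda \lrar g\lambda$. It carries $\Psi_z$ to $\Psi_{\gamma z}$, so we get an action of $G_M$ on $Z$ for which $Z \lrar C_L$ and $r_M$ are equivariant. Now $F/M$ is simply transitive on the geometric fibers of $Z \lrar C_L$, and $G$ on those of $C_L \lrar C$. Hence $Z \lrar C$ is a $G_M$-torsor.
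\end{proof}

Let $N$ be the kernel of $F \lrar H_1(X,\ZZ/2)$. It is a characteristic subgroup of finite index in $F$, and hence a level. By construction, the projection to $X$ of a closed path in $X_N$ traverses every edge an \textbf{even} number of times. Let $M \subseteq N$ be as in Proposition~\ref{p:fixed} and let $Z$ be the corresponding torsor of Lemma~\ref{l:torsor}. The following statement contains Theorem~\ref{t:intro}.

\begin{thm}\label{t:main}
If some adelic point of $C$ survives $Z$ then $C(K) \neq \emptyset$.
\end{thm}
\begin{proof}
Let $(P_v)$ survive $Z$, let $\varphi: \Gamma_K \lrar G_M$ and $Q_v$ be as in~\eqref{e:survive}, and put $E = \varphi(\Gamma_K)$. Equation~\eqref{e:survive} has two consequences. First, $Q_v$ and $\sigma(Q_v)$ are supported at the same point of the scheme $Z$, so $\varphi(\Gamma_v)$ fixes the vertex $r_M(Q_v)$. Second, the image of $Q_v$ in $\Spec(L)$ is a $K$-embedding $j: L \lrar \ovl{K}_v$, and $\sigma \circ j = j \circ g$ where $g \in G$ is the image of $\varphi(\sigma)$. Thus the image $D_v \subseteq G$ of $\varphi(\Gamma_v)$ is a decomposition group at $v$, and $j$ embeds $L^{D_v}$ in $K_v$.

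By Chebotarev's theorem every element of $E$ is conjugate into some $\varphi(\Gamma_v)$, and so is elliptic. By Proposition~\ref{p:fixed}, $E$ fixes a vertex $y$ of $X_N$. Moreover $E$ maps onto $G$, by an argument also used in~\cite{hs}: its image contains all the $D_v$, so by Chebotarev's theorem it meets every conjugacy class, and no proper subgroup of a finite group does so (Jordan's lemma). The image $x \in X_0$ of $y$ is therefore fixed by $G$.

If $x \in \Pi$ then $x$ is a $K$-point of $C$. Otherwise $x = B_L$ for a component $B$ of $\wtl{C}$ which is a smooth conic over $K$. By the Hasse principle for conics it is enough to show that $B(K_v) \neq \emptyset$ for every place $v$.

Let $y_v$ and $x_v$ be the images of $r_M(Q_v)$ in $X_N$ and $X$. If $x_v = x$ then $P_v$ is a smooth point of $C$ lying on $\nu(B)$, and so lifts to $B(K_v)$. Suppose that $x_v \neq x$. Choose a path from $y$ to $y_v$ in $X_N$, and let $S$ be the set of edges at $x$ which its projection to $X$ traverses an odd number of times. The projection starts at $x$ and ends elsewhere, and no edge joins $x$ to itself, so $|S|$ is \textbf{odd}. By the choice of $N$ the set $S$ does not depend on the path. Since $\varphi(\Gamma_v)$ fixes both $y$ and $y_v$, it follows that $S$ is stable under $D_v$.

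The edges at $x$ are points of $B(L)$, so $S$ is a divisor of odd degree on $B$ defined over $L^{D_v}$, and hence gives one over $K_v$. Adding a multiple of a canonical divisor we get a divisor of degree $1$, and the Riemann-Roch theorem yields a point of $B(K_v)$.
\end{proof}

\appendix

\section{Sections and fixed vertices}\label{s:sections}

The proof of Theorem~\ref{t:intro} is now complete. In this appendix we show that the results of \S\ref{s:fixed} also give the other theorem of~\cite{h}, again without pro-finite trees.

Let $G$ and $X$ be as in \S\ref{s:coverings}. Completing~\eqref{e:ses} along the levels gives the Grothendieck exact sequence
$$ 1 \lrar \what{F} \lrar \what{\Delta} = \varprojlim_N G_N \lrar G \lrar 1 ,$$
in which $\what{F}$ is the pro-finite fundamental group of $X$. Let $\Sec(X,G)$ be the set of its sections up to conjugation by $\what{F}$. If $x \in T_0$ lies over a vertex of the fixed subgraph $X^G$, then its stabilizer in $\Delta$ maps isomorphically onto $G$ and so defines a section $\theta_x$. Another lift of the same vertex gives a conjugate section, and the two ends of an edge lying over $X^G$ have the same stabilizer. We thus obtain a map $\pi_0\left(X^G\right) \lrar \Sec(X,G)$.

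The next lemma takes the place of Chebotarev's theorem. Its prime power case is well known (compare~\cite{m}).

\begin{lem}\label{l:cyclic}
If $\gamma \in \what{\Delta}$ has finite order then its image in every $G_N$ is elliptic.
\end{lem}
\begin{proof}
We use induction on the order $n$ of $\gamma$, the case $n=1$ being clear. Suppose that the image $h \in G_N$ is not elliptic. After shrinking $N$ we may assume that $H = \langle h \rangle$ has order $n$. Let $\Delta_H \subseteq \Delta$ be the preimage of $H$. A homomorphism from $\Delta_H$ to a finite group kills some level, and so can be evaluated at $\gamma$.

Let $h$ act by adding $1$ on $W = \coprod_{p \mid n} \ZZ/p$, where $p$ runs over primes. The stabilizer in $H$ of any vertex of $X_N$ is a proper subgroup, and so fixes a point of $W$. Hence there is a $\Delta_H$-equivariant map $u: T_0 \lrar W$.

Suppose that $n$ is a power of $p$. Choose $f: T_0 \lrar \ZZ$ such that, for every edge $e$, the difference $f(t(e)) - f(s(e))$ is the representative of $u(t(e)) - u(s(e))$ in $\{0,\dots,p-1\}$. These differences are $\Delta_H$-invariant, so $\chi(\delta) = f(\delta x) - f(x)$ is independent of $x$ and defines a homomorphism $\Delta_H \lrar \ZZ$. If $\delta$ lies over $h$ then $\chi(\delta) \equiv 1 \pmod p$. The reduction of $\chi$ modulo $pn$ therefore sends $\gamma$ to an element of order $pn$, which is absurd.

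Otherwise apply Lemma~\ref{l:glue} to $\Delta_H$ with $A = \Sym(W)$, taking for $a_e$ the transposition of $u(s(e))$ and $u(t(e))$, or the identity if these coincide. The permutation $\tau = \beta(\gamma)$ has a fixed point. Given a prime $p \mid n$, choose a different prime $q \mid n$. By the induction hypothesis and (a), $\tau^q$ is conjugate to the permutation induced by $h^q$, so it has exactly one orbit of size $p$. This orbit is preserved by $\tau$, and hence is an orbit of $\tau$. Thus $\tau$ has an orbit of size $p$ for every $p \mid n$. These orbits exhaust $W$, leaving no room for a fixed point.
\end{proof}

\begin{thm}[{\cite[Theorem 3.7]{h}}]
For a finite group $G$ acting on a finite connected graph $X$, the map $\pi_0\left(X^G\right) \lrar \Sec(X,G)$ is bijective.
\end{thm}
\begin{proof}
Let $\theta$ be a section. By Lemma~\ref{l:cyclic} and Proposition~\ref{p:fixed}, $\theta(G)$ fixes a vertex $y_N$ of every $X_N$. As these graphs are finite we may choose the $y_N$ compatibly. Pick $x \in T_0$ over the vertex $y_F$ of $X^G$. There is an element of $\what{F}$ which carries every $y_N$ to the image of $x$. After conjugating $\theta$ by it, each $\theta(g)^{-1}\theta_x(g) \in \what{F}$ fixes a vertex of every $X_N$ and so is trivial. This proves surjectivity.

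For injectivity, let $Y$ be one of at least two components of $X^G$, and let $S$ be the non-empty $G$-set of edges outside $X^G$. Write $\prod_{i=1}^{|S|}(z - i) = P_0(z) - P_1(z)$, where $P_0,P_1$ have non-negative integer coefficients, and form the $G$-sets $S_j = P_j(S)$ using products and disjoint unions. For a subgroup $H \subseteq G$ we have $|S_j^H| = P_j(|S^H|)$, so $|S_0^H| = |S_1^H|$ if and only if $S^H \neq \emptyset$. By a theorem of Burnside~\cite[Chapter XII]{b}, two actions of a finite group on finite sets are isomorphic if and only if every subgroup has the same number of fixed points in both. Hence $S_0$ and $S_1$ are isomorphic under the stabilizer of any edge in $S$, but not under $G$.

Apply Lemma~\ref{l:glue} to the group $A$ of permutations of $S_0 \sqcup S_1$ which preserve the partition $W = \{S_0,S_1\}$, with the natural map $\alpha: \Delta \lrar G \lrar A$. Put $u(x) = S_0$ if $x$ lies over $Y$ and $u(x) = S_1$ otherwise. If $u$ differs at the two ends of $e$ then $e$ lies over an edge in $S$, and we let $a_e$ exchange $S_0$ and $S_1$ by an isomorphism as above and its inverse. For other edges let $a_e = 1$. We get an action $\beta$ of $\Delta$, and hence of $\what{\Delta}$, on the finite set $w \in \{S_0,S_1\}$. For $x$ over $X^G$, formula~\eqref{e:glue} shows that $f_x$ identifies the $G$-set $u(x)$ with $w$, on which $G$ acts through $\beta \circ \theta_x$. Conjugate sections give isomorphic $G$-sets, so a section coming from $Y$ is not conjugate to one coming from another component.
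\end{proof}

\end{document}
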